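\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\corank}{corank}

\title[Self-intersections of a trigonometric curve]{A short proof of the sharp bound on self-intersections of a trigonometric curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the sharp bound, due to Kalmykov and Kovalev, on the number of self-intersections of a Laurent polynomial on the unit circle. The bound comes from the rank of a Sylvester matrix, and its sharpness from the intermediate value theorem.
\end{abstract}

\maketitle

\section{Introduction}

Consider a complex Laurent polynomial
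\begin{equation}\label{eq-p}
p(z)=\sum_{k=m}^n a_kz^k,\qquad a_m a_n\ne 0.
\end{equation}
As $z$ runs over the unit circle $\mathbb T$, the point $p(z)$ traces a \emph{trigonometric curve}. A \emph{self-intersection} of $p$ is an unordered pair of distinct points of $\mathbb T$ at which $p$ takes equal values. In particular, a triple point of the curve accounts for three self-intersections. The purpose of this note is to simplify the proof of the following result of Kalmykov and Kovalev~\cite[Theorem 1.1]{KK}.

\begin{theorem}\label{thm-main}
Let $p$ be as in~\eqref{eq-p} with $n\ge |m|\ge 1$. Call $p$ \emph{exceptional} if
\begin{itemize}
\item[(a)] $p(z)=q(z^j)$ with $q$ a Laurent polynomial and $j\in\mathbb Z\setminus\{-1,1\}$, or
\item[(b)] $m=-n$ and $|a_m|=|a_n|$.
\end{itemize}
If $p$ is not exceptional, then it has no more than
\[
\sigma(m,n):=(n-1)(n-m)-\gcd(n,m)+1
\]
self-intersections. Whenever $n\ge|m|\ge1$ and $m\ne n$, some non-exceptional polynomial~\eqref{eq-p} has exactly this many.
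\end{theorem}

The first result of this kind is Quine's bound $(n-1)^2$ for algebraic polynomials~\cite{Quine}. Ishikawa~\cite{Ishikawa} studied the case $m=-n$, and a bound for general Laurent polynomials, not always sharp, appeared in~\cite{PAMS}.

The proof in~\cite{KK} applies B\'ezout's theorem to two auxiliary curves $g=0$ and $g^*=0$ and subtracts their extraneous intersections, including those at infinity. It relies on Byd\v{z}ovsk\'y's estimate for the intersection multiplicity of curves with common tangents, and it treats $m>0$, $-n<m<0$, and $m=-n$ separately. Sharpness is proved there by following winding numbers through a homotopy, which requires a stability lemma and an argument to exclude degenerate zeros. The proof below needs none of these tools, and each of its two halves covers the three ranges of $m$ at once.

Several ingredients are borrowed. The polynomials $g$, $g^*$ and their resultant go back to Quine~\cite{Quine}; see also the account in~\cite[\S4]{PP}. For $|m|<n$, their Sylvester matrix and the degree of its determinant appear in~\cite[Lemma 2.3]{PAMS}, where they serve to check the hypothesis of B\'ezout's theorem. Our observation is that the rank of this matrix already gives the sharp bound: the term $\gcd(n,m)-1$ counts the parameter values at which its first and last columns vanish. Our extremal polynomials are the trinomials of~\cite[Proposition 4.1]{KK} with a specific choice of coefficients, but we count their self-intersections in polar coordinates. Related counts were made by Leviant and Shustin~\cite[\S2.2]{LS} for nearly circular curves and by Soret and Ville~\cite[\S2.1]{SV} for braids with sinusoidal strands. No result of these papers is assumed.

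\section{Preliminaries}

If $m=n$, then $p(z)=a_nz^n$ is injective for $n=1$ and exceptional for $n>1$. Since $\sigma(1,1)=0$, we may assume from now on that $m<n$. Put
\[
N=n-m\ge 1,\qquad d=\gcd(n,m)=\gcd(n,N).
\]

For $k\in\mathbb Z$, the quotient $\sin k\theta/\sin\theta$ is a polynomial in $t=\cos\theta$, the Chebyshev polynomial $U_{k-1}(t)$. Its leading term is $(2t)^{k-1}$ when $k\ge1$. Also, $U_{-1}=0$ and $U_{-k-1}=-U_{k-1}$. We need two other standard facts.

\begin{lemma}\label{lem-pairs}
The map $(\theta,z)\mapsto(e^{i\theta}z,e^{-i\theta}z)$ is a bijection from $(0,\pi)\times\mathbb T$ onto the set of ordered pairs of distinct points of $\mathbb T$.
\end{lemma}

\begin{proof}
The ratio of the two points equals $e^{2i\theta}$ for a unique $\theta\in(0,\pi)$, and then either point determines $z$.
\end{proof}

The \emph{corank} of a square matrix is its size minus its rank.

\begin{lemma}\label{lem-corank}
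If $M(t)$ is a square matrix with entries in $\mathbb C[t]$ and $\det M\not\equiv0$, then $\sum_{t\in\mathbb C}\corank M(t)\le\deg\det M$.
\end{lemma}

\begin{proof}
Let $c=\corank M(t_0)$. Choose an invertible constant matrix $Q$ whose first $c$ columns span the kernel of $M(t_0)$. The first $c$ columns of $M(t)Q$ are divisible by $t-t_0$, so $(t-t_0)^c$ divides $\det M(t)$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}: upper bound}\label{sec-upper}

Suppose that $p$ is not exceptional, and let $S\le\infty$ be the number of its self-intersections. Define
\[
g_t(z)=\sum_{k=m}^n a_kU_{k-1}(t)z^{k-m},\qquad
g_t^*(z)=\sum_{k=m}^n \overline{a_k}\,U_{k-1}(t)z^{n-k}.
\]
For $t=\cos\theta$ with $0<\theta<\pi$ we have
\[
p(e^{i\theta}z)-p(e^{-i\theta}z)=2i\sin\theta\; z^m g_t(z).
\]
Here $g_t\not\equiv0$. Otherwise $e^{2ik\theta}=1$ whenever $a_k\ne0$, so $e^{2i\theta}$ has a finite order $j\ge2$ that divides all exponents in $p$, and (a) holds. Thus the number $\nu(t)$ of distinct zeros of $g_t$ on $\mathbb T$ is at most $N$. By Lemma~\ref{lem-pairs},
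\begin{equation}\label{eq-count}
2S=\sum_{-1<t<1}\nu(t).
\end{equation}

Let $M(t)$ be the $2N\times2N$ Sylvester matrix whose rows are the coefficient vectors of
\begin{equation}\label{eq-rows}
g_t^*,\ zg_t^*,\ \dots,\ z^{N-1}g_t^*,\qquad g_t,\ zg_t,\ \dots,\ z^{N-1}g_t
\end{equation}
in the basis $1,z,\dots,z^{2N-1}$. Its entries have degree at most $n-1$ in $t$, and only the terms with $k=\pm n$ reach this degree. With the convention $a_{-n}=0$ for $m>-n$, we obtain
\[
M(t)=(2t)^{n-1}
\begin{pmatrix}
\overline{a_n}\,I_N & -\overline{a_{-n}}\,I_N\\
-a_{-n}I_N & a_nI_N
\end{pmatrix}
+\text{terms of lower degree}.
\]
The block matrix has determinant $(|a_n|^2-|a_{-n}|^2)^N$, which is nonzero because (b) fails. Hence $\det M$ is a nonzero polynomial of degree $2N(n-1)$.

Fix $t\in(-1,1)$ and let $h(z)=\prod(z-\zeta)$, where $\zeta$ runs over the $\nu(t)$ distinct zeros of $g_t$ on $\mathbb T$. Since $g_t^*(z)=z^N\overline{g_t(z)}$ on $\mathbb T$, all the polynomials~\eqref{eq-rows} are multiples of $h$ of degree at most $2N-1$. Such multiples form a space of dimension $2N-\nu(t)$, so
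\begin{equation}\label{eq-corank}
\corank M(t)\ge\nu(t).
\end{equation}

At the $d-1$ points $t=\cos(\pi j/d)$, $0<j<d$, we have $U_{m-1}(t)=U_{n-1}(t)=0$. Therefore the coefficients of $z^0$ and $z^N$ vanish in both $g_t$ and $g_t^*$. The polynomials~\eqref{eq-rows} are then multiples of $zh$ of degree at most $2N-2$. These form a space of dimension $2N-\nu(t)-2$, so at such points
\begin{equation}\label{eq-corank2}
\corank M(t)\ge\nu(t)+2.
\end{equation}

Combining~\eqref{eq-count}, \eqref{eq-corank}, and~\eqref{eq-corank2} with Lemma~\ref{lem-corank}, we get
\[
2S+2(d-1)\le\sum_{-1<t<1}\corank M(t)\le 2N(n-1),
\]
that is, $S\le\sigma(m,n)$. \qed

\section{Proof of Theorem~\ref{thm-main}: sharpness}

\begin{proposition}
Let $n\ge|m|\ge1$ and $m\ne n$. For all sufficiently small $\epsilon>0$, the polynomial $p(z)=z^n+\epsilon^3z^{m+1}+\epsilon^2z^m$ is not exceptional and has exactly $\sigma(m,n)$ self-intersections.
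\end{proposition}

\begin{proof}
The consecutive exponents $m$ and $m+1$ rule out (a), and $|a_m|<|a_n|$ rules out (b). In view of Section~\ref{sec-upper}, it suffices to find $\sigma(m,n)$ self-intersections. The constants in the $O$-terms below depend only on $m$ and $n$.

Write $p(e^{is})=e^{ins}(1+w(s))$, where $w(s)=\epsilon^2e^{-iNs}+\epsilon^3e^{-i(N-1)s}$. Using the principal argument, set
\[
\phi=s+\frac1n\Arg(1+w(s)).
\]
The difference $\phi-s$ is a $2\pi$-periodic function of $s$, and both it and its derivative are $O(\epsilon^2)$. So for small $\epsilon$ the map $s\mapsto\phi$ is a homeomorphism of $\mathbb R/2\pi\mathbb Z$, and we can count self-intersections using the parameter $\phi$. The curve becomes $\phi\mapsto r(\phi)e^{in\phi}$, where $r$ is continuous, $2\pi$-periodic, and
\[
r(\phi)=|1+w(s)|=1+\re w(s)+O(\epsilon^4).
\]
Since $w'$ and $\phi-s$ are $O(\epsilon^2)$, we have $w(s)=w(\phi)+O(\epsilon^4)$. Thus
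\[
r(\phi)=1+\epsilon^2\cos N\phi+\epsilon^3\cos((N-1)\phi)+O(\epsilon^4).
\]

Let $\theta=\pi j/n$ with $j\in\{1,\dots,n-1\}$. Then $e^{in(\phi+\theta)}=e^{in(\phi-\theta)}$, so the parameters $\phi\pm\theta$ form a self-intersection whenever $\phi$ is a zero of
\begin{align*}
D_j(\phi)&:=r(\phi-\theta)-r(\phi+\theta)\\
&\phantom{:}=2\epsilon^2\sin N\theta\,\sin N\phi
+2\epsilon^3\sin((N-1)\theta)\sin((N-1)\phi)+O(\epsilon^4).
\end{align*}

If $\sin N\theta\ne0$, then for small $\epsilon$ the first term makes $D_j$ alternate in sign at the $2N$ points where $\sin N\phi=\pm1$. Hence $D_j$ has at least $2N$ zeros on $\mathbb R/2\pi\mathbb Z$.

The equality $\sin N\theta=0$ means that $n$ divides $Nj$, which happens for exactly $d-1$ values of $j$. For these values the first term vanishes, $N\ge2$, and $\sin((N-1)\theta)=\pm\sin\theta\ne0$. The same reasoning, applied to the second term, gives at least $2N-2$ zeros.

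Altogether there are at least $2N(n-1)-2(d-1)=2\sigma(m,n)$ pairs $(j,\phi)$ with $D_j(\phi)=0$. By Lemma~\ref{lem-pairs}, the corresponding ordered pairs $(\phi+\theta,\phi-\theta)$ are distinct modulo $2\pi$. They yield at least $\sigma(m,n)$ self-intersections.
\end{proof}

\end{document}
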